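\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calE}{\mathcal E}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}:}

\begin{document}

\title{Blow-up of the bacteria density for inviscid and partially viscous\\ Keller--Segel--fluid systems of consumption type}
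\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Keller--Segel system with oxygen consumption, coupled to the incompressible Euler or Navier--Stokes equations in two and three dimensions. When neither bacteria nor oxygen diffuse, we construct smooth data for which the bacteria density itself becomes unbounded at the first singular time, in an asymptotically self-similar way. The result holds for general sensitivities, consumption rates, potentials and initial velocities. For an ideal fluid the vorticity blows up as well. With diffusivities of size $\eps$, the density reaches a negative power of $\eps$. Finally, for a logistic consumption rate, we obtain blow-up in dimensions $d\ge3$ even though the bacteria diffuse.
\end{abstract}

\section{Introduction}

\subsection{The systems}

The model of Tuval et al.\ \cite{Tuval} describes bacteria which swim towards oxygen, consume it, and move the surrounding fluid by their weight. The bacteria density $\rho\ge0$, the oxygen density $c\ge0$ and the velocity $u$ satisfy
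\begin{equation}\tag{KSF}\label{KSF}
\left\{\begin{aligned}
&\rd_t\rho+u\cdot\nb\rho=D_\rho\lap\rho-\nb\cdot(\chi(c)\rho\nb c),\\
&\rd_tc+u\cdot\nb c=D_c\lap c-k(c)\rho,\\
&\rd_tu+u\cdot\nb u+\nb p=D_u\lap u+\rho\nb\phi,\qquad \nb\cdot u=0.
\end{aligned}\right.
\end{equation}
The potential $\phi$ is smooth. The sensitivity $\chi$ and the consumption rate $k$ are smooth and non-negative on the range of $c$, the standard choice being $\chi=1$, $k(c)=c$. Without the fluid we have
\begin{equation}\tag{KS}\label{KS}
\rd_t\rho=D_\rho\lap\rho-\nb\cdot(\chi(c)\rho\nb c),\qquad \rd_tc=D_c\lap c-k(c)\rho .
\end{equation}
We work on $\bbT^d=(\bbR/2\pi\mathbb Z)^d$, except in Theorem \ref{thmC}.

In the classical Keller--Segel model the cells produce their attractant, and their density can become infinite. In \eqref{KSF} a dense cluster destroys the signal that attracted it. We ask whether the density can become infinite nevertheless.

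\subsection{Main results}

For the standard coefficients and positive dissipation, large smooth solutions are known to be global in two dimensions \cite{Win}. Shi, Wang and Yang recently proved the same for the Stokes coupling in $\bbR^3$ \cite{SWY1} and for \eqref{KS} in every dimension \cite{SWY2}.

The inviscid theory was initiated by Jeong and Kang \cite{JK}. They proved local well-posedness and showed that, for \eqref{KS} with $D_\rho=D_c=0$, second derivatives can blow up if $\rho_0$ has a quadratic zero at a maximum of $c_0$. They asked whether singularities persist in the presence of a velocity field and of partial viscosity. Their motivation was that an inviscid singularity should cause large growth in the slightly viscous system. Na \cite{Na} later obtained derivative blow-up without vacuum for logarithmic sensitivity. Neither result produces an unbounded density. To our knowledge, unbounded densities in consumption models have been obtained only with a further ingredient, such as a singular sensitivity \cite{RZ}, or repulsion together with a prescribed boundary signal \cite{WW}.

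\subsubsection{No diffusion of bacteria and oxygen}

Our main result is that the density does blow up, for ideal and viscous fluids alike.

\begin{mainthm}[Blow-up of the density]\label{thmA}
Let $d\in\{2,3\}$, $D_\rho=D_c=0$, $D_u\ge0$, and assume that $\chi(c_*)k(c_*)>0$ for some $c_*>0$. There is a sequence of exponents $r\in(1,r_*)$, converging to $r_*:=\sqrt{d+3}-1$, with the following property. For any smooth $\phi$ and any smooth divergence-free $u_0$ on $\bbT^d$, there are smooth $\rho_0\ge0$ and $c_0>0$ whose unique smooth solution of \eqref{KSF} exists on a finite interval $[0,T)$ and satisfies
\[
\rho(t,x)\simeq\frac{|x-x_*(t)|^2}{(T-t+|x-x_*(t)|^r)^2},\qquad
\nrm{\rho(t)}_{L^\infty}\simeq\nrm{\nb c(t)}_{L^\infty}^2\simeq(T-t)^{-2(1-1/r)} .
\]
Here $x_*$ is a fluid trajectory, and $c$ stays close to $c_*$. If $D_u=0$ and $\phi$ is not constant, the data can be chosen so that also $\nrm{\curl u(t)}_{L^\infty}\simeq(T-t)^{-(1-1/r)}$ as $t\to T$.
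\end{mainthm}

Theorem \ref{thm:main} gives the precise version, including convergence to a self-similar profile. To see the mechanism, freeze the coefficients at $c_*$, drop the fluid, and write $\psi$ for the normalized deviation of $c$ from $c_*$. This leaves
\begin{equation}\label{model}
\rd_t\rho+\nb\cdot(\rho\nb\psi)=0,\qquad \rd_t\psi+\rho=0 .
\end{equation}
The blow-up of \cite{JK} corresponds to the exact solution
\begin{equation}\label{quad}
\rho_Q=\frac{|x|^2}{(d+2)(T-t)^2},\qquad \psi_Q=-\frac{|x|^2}{(d+2)(T-t)} .
\end{equation}
Its incoming characteristics are the curves $|x|=C(T-t)^{1/r_*}$, and along them $\rho_Q\simeq(T-t)^{2/r_*-2}$. This is bounded for $d=1$ and unbounded for $d\ge2$. Thus, for $d\ge2$, a cut-off of \eqref{quad} arrives at the center too late to keep the density bounded. The work consists in finding a cut-off that creates no earlier singularity, and in controlling the non-local and non-radial effect of the fluid.

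We construct self-similar solutions of \eqref{model} that agree with \eqref{quad} to leading order at the origin and whose density decays at infinity. All their characteristics point outward in similarity variables, so a singular weight damps every perturbation vanishing to high order at the origin. We differentiate with scaling and rotation fields, which commute exactly with the linearization at \eqref{quad}. The required order of vanishing is then independent of the number of derivatives, and this allows us to close the estimates with the fluid. The finitely many remaining Taylor coefficients are selected by Brouwer's theorem.

The scheme is modeled on the theory of implosion for compressible fluids, due to Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}; the solution \eqref{quad} is an analogue of Kidder's homogeneous compression \cite{Kid}. Closest to our construction are the non-isentropic Euler implosions of Chen, Shkoller and Vicol \cite{CSV}, in which the pressure vanishes at the origin and stability is analyzed through the Taylor coefficients there. Weights adapted to outgoing characteristics appear in \cite{CCSV}.

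\subsubsection{Slightly viscous case}

The second result confirms the growth anticipated in \cite{JK}, at the level of the density and with a power rate.

\begin{mainthm}[Growth for small diffusion]\label{thmB}
Let $D_u>0$ and $\vartheta>0$, and fix the data constructed in Theorem \ref{thmA}. There is $\kappa>0$ such that, for all small $\eps>0$, the solution of \eqref{KSF} with these data and $D_\rho=\eps$, $D_c=\vartheta\eps$ is smooth up to a time $t_\eps<T$ at which $\nrm{\rho(t_\eps)}_{L^\infty}\ge\eps^{-\kappa}$.
\end{mainthm}

\subsubsection{Dissipation only on the bacteria density}

Blow-up is possible with diffusing bacteria if consumption stops at the maximal oxygen level.

\begin{mainthm}[Blow-up with dissipation on $\rho$]\label{thmC}
Let $d\ge3$, $\chi=1$, $k(c)=c(1-c)$, $D_c=0$, and let $D_\rho>0$ be sufficiently small. Then \eqref{KS} has a smooth self-similar solution on $[0,T)\times\bbR^d$ with $\rho>0$, $0<\inf c\le c\le1$, and $\rho(t,0)=C/(T-t)$. For each $t<T$ and $j\ge0$, we have $|\nb^j\rho|+|\nb^{j+1}c|=O(|x|^{-2-j})$ at infinity.
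\end{mainthm}

With $u=0$, this also solves \eqref{KSF} for any $D_u$ and any radial $\phi$. For $d=3$ we have $\rho,\nb c\in H^\infty$.

\begin{remark}
In Theorem \ref{thmA}, $\rho_0$ vanishes quadratically at one point, as in \cite{JK}, and no Dirac mass forms. We do not claim stability of the blow-up or optimality of $\kappa$. In Theorem \ref{thmC} we do not claim finite mass. Its proof uses the simple zero of $k$ at $c=1$ and does not apply to $k(c)=c$.
\end{remark}

\subsubsection*{Notation and conventions}

We write $\Dt=\rd_t+u\cdot\nb$, $\omega=\curl u$ and $\nrm f_{H^s}^2=\sum_{|\alpha|\le s}\nrm{\rd^\alpha f}_{L^2}^2$. For $d=2$, cross products are scalars and vortex stretching terms are absent. The relation $A\simeq B$ means $A\lesssim B\lesssim A$. On $\bbT^d$, $|x|$ denotes a function which is smooth away from $0$, equals the Euclidean norm on the ball of radius $2$, and exceeds $2$ elsewhere. In Sections \ref{sec:lwp}--\ref{sec:visc}, $d\in\{2,3\}$.

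\section{Local well-posedness with vanishing density}\label{sec:lwp}

Replacing $(\rho,k,\phi)$ by $(h_0\rho,k/h_0,\phi/h_0)$ with $h_0=\chi(c_*)k(c_*)$, we may assume $h_0=1$. Set
\[
\psi=\int_{c_*}^c\frac{dz}{k(z)},\qquad h(\psi)=\chi(c)k(c),\qquad b(\psi)=k'(c).
\]
Fix $\psi_*>0$ so small that this change of variables is valid, with $c>0$ and $\frac12<h<2$, for $|\psi|\le\psi_*$. Extend $h$ and $b$ smoothly to $\bbR$, constant outside a compact set, with $\frac12\le h\le2$. As long as $|\psi|\le\psi_*$, the system \eqref{KSF} with $D_\rho=\eps$, $D_c=\vartheta\eps$ is equivalent to
\begin{equation}\label{S}
\left\{\begin{aligned}
&\Dt\rho+\nb\cdot(h(\psi)\rho\nb\psi)=\eps\lap\rho,\\
&\Dt\psi+\rho=\vartheta\eps(\lap\psi+b(\psi)|\nb\psi|^2),\\
&\Dt u+\nb p=D_u\lap u+\rho\nb\phi,\qquad\nb\cdot u=0 .
\end{aligned}\right.
\end{equation}
We take $\eps\in[0,1]$ if $D_u>0$, and $\eps=0$ if $D_u=0$. Put $\iota=0$ in the first case and $\iota=1$ in the second, and let $\Omega=\omega+\iota\,\nb\psi\times\nb\phi$. For an ideal fluid, the term $\nb\rho\times\nb\phi$ cancels from the equation for $\Omega$:
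\begin{equation}\label{Omega}
\Dt\Omega=\Omega\cdot\nb u+\nb\psi\times\nb(u\cdot\nb\phi)\qquad(D_u=0).
\end{equation}
For a divergence-free $v$ we have $|\nb v|^2-|\curl v|^2=\rd_i\rd_j(v_iv_j)$. Hence, for any smooth weight $\sigma$,
\begin{equation}\label{divcurl}
\int\sigma|\nb v|^2=\int\sigma|\curl v|^2+\int\rd_i\rd_j\sigma\,v_iv_j .
\end{equation}

Let $\Gamma$ be the smallest constant with $|\nb\psi|\le\Gamma\sqrt{\rho+\eps}$. We call data or solutions \emph{admissible} if they are smooth, $\rho\ge0$, and $\Gamma$ is finite, locally uniformly in time. With $g=h(\psi)(\rho+\eps)$, define
\begin{align*}
A_j&=\Gamma+\nrm\rho_{C^j}+\nrm{\nb\psi}_{C^j}+\nrm u_{C^{j+1}},\\
\calE_s&=\nrm{(\rho,\psi,u)}_{H^s}^2+\sum_{|\alpha|=s}\int g\,\big(|\nb\rd^\alpha\psi|^2+\iota|\rd^\alpha\Omega|^2\big).
\end{align*}
The pairing of $\rd^\alpha\rho$ with $\sqrt\rho\,\nb\rd^\alpha\psi$ is the modified energy of \cite{JK}.

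The next two lemmas use only Leibniz' rule, Taylor's formula and integration by parts. Their constants are therefore independent of $\eps$ and of the size of the torus. They are also uniform for $h,b,\nb\phi$ in bounded subsets of $C^\infty$ with $\frac12\le h\le2$ and, in the viscous case, for $D_u$ bounded from below.

\begin{lemma}\label{lem:energy}
Let $s\ge10$ and $j=\lfloor s/2\rfloor+2$. An admissible solution of \eqref{S} satisfies $\frac d{dt}\calE_s\le C(A_j)\calE_s$. If $\rho+\eps>0$, then also $\frac d{dt}\Gamma\le C(A_2)$.
\end{lemma}

\begin{proof}
Since $\rho\ge0$, Taylor's formula gives Glaeser's inequality $|\nb\rho|^2\le2\nrm{\nb^2\rho}_{L^\infty}\rho$. Together with the definition of $\Gamma$ and \eqref{S}, it yields
\begin{equation}\label{Glaeser}
|\nb\rho|+|\nb\psi|+|\Dt\nb\psi|\le C(A_2)\sqrt g,\qquad |\Dt\rho|+|\Dt g|\le C(A_2)g .
\end{equation}
This bounds $\Dt(\nb\psi/\sqrt{\rho+\eps})$ and proves the second claim.

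In every product below, all factors but one are bounded in terms of $A_j$. For $|\alpha|=s$, write $\rho_\alpha=\rd^\alpha\rho$ and $\psi_\alpha=\rd^\alpha\psi$. Then
\[
(\Dt+h\nb\psi\cdot\nb-\eps\lap)\rho_\alpha+\nb\cdot(h\rho\nb\psi_\alpha)=F_\alpha,\qquad
(\Dt-\vartheta\eps\lap)\nb\psi_\alpha+\nb\rho_\alpha=G_\alpha .
\]
The only derivatives of order $s+1$ in $F_\alpha$ fall on $\psi$, and they carry a factor $\rho$ or $\nb\rho$. By \eqref{Glaeser},
\[
\nrm{F_\alpha}_{L^2}\lesssim\calE_s^{1/2},\qquad
\nrm{\sqrt gG_\alpha}_{L^2}\lesssim\calE_s^{1/2}+\nrm{\sqrt g\nb^{s+1}u}_{L^2}+\eps\nrm{\sqrt g\nb^2\psi_\alpha}_{L^2}.
\]
Test the two equations with $\rho_\alpha$ and $g\nb\psi_\alpha$. The top order terms cancel up to $\eps\int h\nb\psi_\alpha\cdot\nb\rho_\alpha$, and the weight contributes $\frac12\int(\Dt g+\vartheta\eps\lap g)|\nb\psi_\alpha|^2$. Using $\eps\le2g$ and the dissipation, we obtain
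\[
\frac d{dt}\int\big(\rho_\alpha^2+g|\nb\psi_\alpha|^2\big)\lesssim\calE_s+\calE_s^{1/2}\nrm{\sqrt g\nb^{s+1}u}_{L^2}.
\]
In the usual transport estimates for the unweighted norms, derivatives of $\psi$ of order $s+1$ occur only with a factor $\rho$ or $\eps$. Hence
\[
\frac d{dt}\big(\nrm\rho_{H^{s-1}}^2+\nrm\psi_{H^s}^2+\nrm u_{H^s}^2\big)+2D_u\nrm{\nb u}_{H^s}^2\lesssim\calE_s .
\]
If $D_u>0$, the viscous term absorbs $\nb^{s+1}u$. If $D_u=0$, then \eqref{divcurl} with $\sigma=g$ gives $\nrm{\sqrt g\nb^{s+1}u}_{L^2}^2\lesssim\calE_s$. By \eqref{Omega}, $\Dt\rd^\alpha\Omega$ contains at most $s+1$ derivatives of $u$ and of $\psi$, so $\frac d{dt}\int g|\rd^\alpha\Omega|^2\lesssim\calE_s$ as well.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $(\rho,\psi,u)$ be an admissible solution with $\eps=0$, and let $g=h(\psi)\rho$. Let $(\rho',\psi',u')$ be any smooth solution with $\eps\ge0$ and the same $D_u$. Denote differences by tildes, and set
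\[
\mathcal D=\nrm{(\trho,\tpsi,\tilde u)}_{L^2}^2+\int g\,\big(|\nb\tpsi|^2+\iota|\tilde\Omega|^2\big).
\]
Then $\frac d{dt}\mathcal D\le C\mathcal D+C\eps^2\nrm{(\rho',\psi')}_{H^3}^2$. Here $C$ depends on $A_2$ for the first solution and on $\nrm{(\rho',\nb\psi')}_{C^2}+\nrm{u'}_{C^3}$.
\end{lemma}

\begin{proof}
Up to the diffusion terms of the second solution, which we treat as sources,
\begin{align*}
(\rd_t+(u'+h(\psi')\nb\psi')\cdot\nb)\trho+\nb\cdot(g\nb\tpsi)&=O(|\trho|+|\tpsi|+|\tilde u|+g|\nb\tpsi|),\\
\Dt\tpsi=O(|\trho|+|\tilde u|),\qquad \Dt\nb\tpsi+\nb\trho&=O(|\nb\tpsi|+|\tilde u|+|\nb\tilde u|).
\end{align*}
Test these with $\trho$, $\tpsi$ and $g\nb\tpsi$, test the equation for $\tilde u$ with $\tilde u$, and use \eqref{Glaeser}. Only $\nrm{\sqrt g\nb\tilde u}_{L^2}$ remains to be controlled. If $D_u>0$, the viscous term does this. If $D_u=0$, we use \eqref{divcurl}, and test $\Dt\tilde\Omega=O(|\tilde\Omega|+|\tilde u|+|\nb\tilde u|+|\nb\tpsi|)$ with $g\tilde\Omega$.
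\end{proof}

\begin{proposition}\label{prop:lwp}
Let $\eps=0$. Admissible data have an admissible solution on an interval $[0,T_0]$, which is unique among smooth solutions. The time $T_0$ and a bound for $\Gamma+\calE_{10}$ depend only on an initial bound for $\Gamma+\calE_{10}$. Each higher $\calE_s$ is bounded in terms of the initial values of $\Gamma$ and $\calE_s$.
\end{proposition}

\begin{proof}
If $D_u>0$, we approximate by the parabolic system \eqref{S} with $\eps\to0$. If $D_u=0$, we replace $\rho_0$ by $\rho_0+\eta$ with $\eta\to0$ and apply \cite[Theorem 3.1]{JK}, regarding $\psi$ plus a large constant as the oxygen density. That theorem gives a local smooth solution of the fully inviscid system for smooth, strictly positive data, with a lifespan controlled by Sobolev norms and lower bounds. The lower bound on $\rho$ propagates by \eqref{Glaeser}.

By Sobolev embedding, $A_{\lfloor s/2\rfloor+2}$ is controlled by $\Gamma+\calE_{10}^{1/2}$ for $s=10$, and by $\Gamma+\calE_{s-1}^{1/2}$ for $s\ge11$. Lemma \ref{lem:energy} therefore gives a common lifespan and uniform bounds of all orders, and we pass to the limit by compactness. Uniqueness follows from Lemma \ref{lem:diff}.
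\end{proof}

\section{Blow-up without diffusion of $\rho$ and $c$}\label{sec:main}

In this section $\eps=0$. Given $1<r<r_*$ and $0\le t<T\le1$, we write
\begin{gather*}
\beta=\frac1r,\qquad\tau=T-t,\qquad\ell=\tau^\beta,\qquad\xi=\frac{|x|}\ell,\\
\lambda=(\ell^2+|x|^2)^{1/2},\qquad\mu=\frac1{\tau+|x|^r}\simeq\lambda^{-r},\qquad\theta=|x|^r\mu\simeq\Big(\frac{|x|}\lambda\Big)^r,
\end{gather*}
and $|f|_j=\sum_{i\le j}|x|^i|\nb^if|$. We shall use repeatedly that $r_*<\frac32$. The following is the precise form of Theorem \ref{thmA}; the origin can be placed at any point of the torus.

\begin{theorem}\label{thm:main}
Let $r$ and $(\bar\rho,\bar\psi)$ be as in Lemma \ref{lem:profile} below. Let $D_u\ge0$, and let $\phi$ and the divergence-free field $u_0$ be smooth. There is $\delta>0$ such that, for every small $T>0$, the system \eqref{S} has an admissible solution on $[0,T)$ with $u(0)=u_0$ and $|\psi|\le\frac34\psi_*$. In coordinates centered at the fluid trajectory $x_*(t)$ starting from $0$, it satisfies
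\[
\rho\simeq|x|^2\mu^2,\quad|\nb\psi|\lesssim|x|\mu\quad\text{on }\bbT^d,\qquad
|\rho-\bar\rho|_1+\mu|\psi-\bar\psi|_1\lesssim T^{\beta\delta/2}\lambda^\delta\bar\rho\quad\text{for }|x|\le1 .
\]
If $D_u=0$ and $\nb\phi(0)\ne0$, then $\nrm{\omega(t)}_{L^\infty}\simeq\tau^{\beta-1}$ as $t\to T$.
\end{theorem}

\subsection{Self-similar profiles}

\begin{lemma}\label{lem:profile}
For a sequence of $r\in(1,r_*)$ converging to $r_*$, the system \eqref{model} has a smooth solution on $\{t<T\}\times\bbR^d$ of the form
\begin{equation}\label{ansatz}
\bar\rho=\beta^2\frac{|x|^2}{\tau^2}Y(\xi),\qquad
\bar\psi=-\beta\frac{|x|^2}\tau\,\frac{X(\xi)-Y(\xi)}{2-r},\qquad
\nb\bar\psi=-\beta\frac x\tau X(\xi),
\end{equation}
with $X,Y>0$ and
\begin{equation}\label{outgoing}
1-X-Y\ge z_0:=1-\frac{r^2+2r}{d+2}>0 .
\end{equation}
It satisfies $|\bar\psi|\le\psi_*/2$ for $|x|\le2$ and, for every $j$,
\begin{gather}
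|\bar\rho|_j+\mu|\bar\psi|_j\lesssim|x|^2\mu^2\lesssim\bar\rho,\qquad
|\nb^j\bar\rho|+\mu|\nb^j\bar\psi|\lesssim\lambda^{2-2r-j},\label{prof1}\\
|\bar\rho-\rho_Q|_j+\mu|\bar\psi-\psi_Q|_j\lesssim\theta|x|^2\mu^2\quad\text{for }\xi\le1.\label{prof2}
\end{gather}
\end{lemma}

\begin{proof}
Let a prime denote $\xi\,d/d\xi$, and set $p=rX-2Y$, $q=2r-(d+2)X$, $z=1-X-Y$. The last identity in \eqref{ansatz} and the equation $\rd_t\bar\psi=-\bar\rho$ both reduce to $Y'-X'=p$. The continuity equation reduces to $(1-X)Y'-YX'=-Yq$. Thus we must solve
\begin{equation}\label{ODE}
zX'=-Yq-(1-X)p,\qquad zY'=-Y(p+q),
\end{equation}
or equivalently
\begin{equation}\label{pq}
z\begin{pmatrix}p\\q\end{pmatrix}'=\begin{pmatrix}2Y-r(1-X)&(2-r)Y\\(d+2)(1-X)&(d+2)Y\end{pmatrix}\begin{pmatrix}p\\q\end{pmatrix}.
\end{equation}
The equilibrium $p=q=0$ is $(X,Y)=(2r,r^2)/(d+2)$, which gives \eqref{quad}. There $z=z_0$, and $z_0>0$ precisely because $r<r_*$. The eigenvalues $n$ of the linearization solve
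\[
z_0n^2-\Big(\frac{d+6}{d+2}r^2-r\Big)n-2r^2=0 .
\]
So the equilibrium is a saddle. Its positive eigenvalue $n(r)$ is continuous and tends to infinity as $r\to r_*$. We choose those $r$ for which $n(r)$ is an even integer.

The unstable manifold of an analytic saddle is analytic, and the flow on it is analytically linearizable. Its trajectories are therefore analytic functions of $\xi^{n(r)}$ near $\xi=0$. This gives smoothness at $x=0$, and also \eqref{prof2}, because $n(r)\ge2>r$.

The off-diagonal entries in \eqref{pq} are positive. Hence one branch of the unstable manifold enters $\{p,q>0\}$, and it stays there as long as $Y,z>0$. By \eqref{ODE}, $X$ and $Y$ then decrease and $Y$ stays positive. So $z\ge z_0$ and $rX>2Y>0$ for all $\xi>0$. The trajectory converges to an equilibrium with $q>0$ and $p,Y\ge0$, which can only be $(X,Y)=(0,0)$.

This point is a sink with eigenvalues $-r$ and $-2r$, so $X+Y\lesssim\xi^{-r}$ at infinity. Then $Y'/Y=-2r+O(\xi^{-r})$, which gives $Y\simeq\xi^{-2r}$. Differentiating \eqref{ODE} yields the same upper bounds for all derivatives in $\log\xi$, and \eqref{prof1} follows. In particular $|\bar\psi|\lesssim|x|^{2-r}$. Replacing $(X,Y)(\xi)$ by $(X,Y)(L\xi)$ multiplies this bound by $L^{-r}$, so $|\bar\psi|\le\psi_*/2$ on $|x|\le2$ for large $L$.
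\end{proof}

\subsection{Decomposition of the solution}

We consider admissible data with $\rho_0(0)=\psi_0(0)=0$, and work in coordinates centered at $x_*(t)$. Then $\Dt=\rd_t+w\cdot\nb$ with $w=u-u(t,0)$, and $\phi$ is replaced by a time-dependent translate. By \eqref{Glaeser} and $\Dt\psi=-\rho$, the functions $\rho$, $\nb\rho$, $\psi$, $\nb\psi$ vanish at the origin for all times.

\subsubsection*{Taylor coefficients}

Let $m\ge14$ be an integer, to be fixed in \eqref{choice}. With $s=-\log\tau$ and $y=x/\ell$, the functions $\hat\rho=\tau^2\ell^{-2}\rho$, $\hat\psi=\tau\ell^{-2}\psi$ and $\hat w=\tau\ell^{-1}w$ satisfy
\begin{equation}\label{ss}
\begin{aligned}
&\rd_s\hat\rho+(2-2\beta)\hat\rho+(\beta y+\hat w)\cdot\nb\hat\rho+\nb\cdot\big(h(\ell^{2-r}\hat\psi)\hat\rho\nb\hat\psi\big)=0,\\
&\rd_s\hat\psi+(1-2\beta)\hat\psi+(\beta y+\hat w)\cdot\nb\hat\psi+\hat\rho=0 .
\end{aligned}
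\end{equation}
The rescaled profile is a steady solution for $\hat w=0$ and $h\equiv1$. Let $P(s)=(P_1,P_2)$ be the Taylor polynomial of degree $m$ at $y=0$ of $(\hat\rho,\hat\psi)$ minus the profile. It belongs to the finite-dimensional space $\mathcal P$ of pairs of polynomials with monomials of degrees $2,\dots,m$.

Since $\hat\rho,\hat\psi=O(|y|^2)$ and $\hat w=O(|y|)$, the Taylor expansion of \eqref{ss} to degree $m$ involves only $P$ and the Taylor polynomial of $\hat w$ of degree $m-1$. It is thus an ODE for $P$. Let $\rd_sP=\mathcal AP$ be its linearization at $P=0$ for $\hat w=0$ and $h\equiv1$.

Choose $\delta$ with $0<2\delta<r-1$ such that $\mathcal A+2\beta\delta$ has no eigenvalue on the imaginary axis. Split $\mathcal P=\mathcal P_+\oplus\mathcal P_-$ into the unstable and stable subspaces of this operator. Equip $\mathcal P_\pm$ with inner products for which $\pm(\mathcal A+2\beta\delta)$ is positive definite, and write $\ell^{-2\delta}P=Q_++Q_-$.

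Let $0\le\zeta\le1$ be a smooth radial cut-off, equal to $1$ on $|x|\le1$ and supported in $|x|<2$. We define
\begin{gather*}
\rho_b=\zeta\bar\rho+1-\zeta,\qquad\psi_b=\zeta\bar\psi,\\
\rho_a=\rho_b+\ell^2\tau^{-2}(\zeta P_1)(x/\ell),\qquad\psi_a=\psi_b+\ell^2\tau^{-1}(\zeta P_2)(x/\ell).
\end{gather*}
The background $(\rho_b,\psi_b)$ satisfies \eqref{prof1} on $\bbT^d$. The remainders $\trho=\rho-\rho_a$ and $\tpsi=\psi-\psi_a$ are smooth and $O(|x|^{m+1})$.

\subsubsection*{Norms}

Let $d\nu=|x|^{-d}dx$. We call $\{|x|>1\}$ and the sets $\{2^{-i}<|x|\le2^{1-i}\}$, $i\ge1$, \emph{shells}. Let $\br f_j$ be the step function equal to $\nrm{\,|f|_j}_{L^2(S,d\nu)}$ on each shell $S$. Let $Z$ range over the vector fields
\[
\zeta\,x\cdot\nb,\qquad\zeta\,(x_i\rd_j-x_j\rd_i),\qquad(1-\zeta)\rd_i,
\]
and let $Z^\alpha$ denote a product of $|\alpha|$ of them. Then $|f|_j\simeq\sum_{|\alpha|\le j}|Z^\alpha f|$ pointwise.

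After a dilation, $\br f_j$ is an $H^j$ norm on one of two fixed domains. The Sobolev embedding therefore gives, for $j\ge2$, $|\alpha|\le m$ and $i\in\{0,1\}$,
\begin{equation}\label{calc}
\begin{gathered}
|f|_{j-2}\lesssim\br f_j,\qquad\br{f_1f_2}_j\lesssim\br{f_1}_j\br{f_2}_j,\\
\br{[Z^\alpha,v\cdot\nb]f}_i\lesssim|x|^{-1}\br v_{m+i}\br f_{m+i},\qquad
\br{[Z^\alpha,\sigma\lap]f}_0\lesssim|x|^{-2}\br\sigma_m\br f_{m+1}.
\end{gathered}
\end{equation}
With $N=m+\frac14$, set
\[
e=\br\trho_m+\mu\br\tpsi_{m+1},\qquad W=\mu^{2\beta-2+\beta\delta}\theta^{-N\beta},\qquad\text{so that}\quad
W^{-1}\simeq|x|^2\mu^2\lambda^\delta\Big(\frac{|x|}\lambda\Big)^{N-2}.
\]

\subsubsection*{Initial data and bootstrap assumptions}

For $a$ in the closed unit ball of $\mathcal P_+$, we take the data
\begin{equation}\label{data}
Q_+=a,\qquad Q_-=0,\qquad\trho=\tpsi=0,\qquad u=u_0\qquad\text{at }t=0 .
\end{equation}
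The bootstrap assumptions are
\begin{equation}\label{boot}
|Q_\pm|\le2,\qquad\nrm{We}_{L^2(d\nu)}\le T^{\beta\delta/2}.
\end{equation}
Below, $C_0$ denotes constants depending only on $d$, the profile and the cut-offs; in particular, they do not depend on $m$. All other constants may depend on $m$, $\delta$, $h$, $\phi$, $u_0$ and $D_u$, but not on $T$ or $a$. The time $T$ is chosen last.

From \eqref{boot} and \eqref{calc} we get
\begin{gather}
\br{\rho-\rho_b}_m+\mu\br{\psi-\psi_b}_{m+1}\lesssim T^{\beta\delta/2}\lambda^\delta|x|^2\mu^2,\label{close}\\
|\nb^i\rho|\lesssim\lambda^{2-2r-i},\qquad|\nb^{i+1}\psi|\lesssim\lambda^{1-r-i}\qquad(0\le i\le m-2).\label{pointwise}
\end{gather}
For small $T$, this implies $\frac12\rho_b\le\rho\le2\rho_b$, $|\psi|\le\frac34\psi_*$ and $\Gamma\lesssim1$. In particular, the data \eqref{data} are admissible.

\subsection{A priori estimates}

\begin{proposition}\label{prop:boot}
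Let $m$ be large and then $T$ small. If an admissible solution with data \eqref{data} satisfies \eqref{boot} on $[0,t_1]\subset[0,T)$, then on this interval
\begin{gather}
|\nb^{i+1}u|\lesssim\lambda^{-1-i}\quad(0\le i\le m-2),\qquad|u|\lesssim1+|\log\ell|,\label{ubound}\\
|\rd_sP-\mathcal AP|\lesssim\ell^{4\delta}+\ell^{r-1},\label{jets}\\
\nrm{We}_{L^2(d\nu)}\lesssim T^{\beta\delta}.\label{improved}
\end{gather}
\end{proposition}

\begin{proof}
We proceed in four steps.

\step{(i) The velocity} Let $\sigma_0=|x|^{2-d}$ and $\sigma_i=\lambda^{2i+2-d}$ for $i\ge1$, and set $\nrm f_*^2=\sum_{i\le m}\int\sigma_i|\nb^if|^2dx$. The Sobolev embedding on balls of radius comparable to $\lambda$ gives
\begin{equation}\label{star}
|\nb^if|\lesssim\lambda^{-1-i}\nrm f_*\quad(i\le m-2),\qquad
\int\sigma_{i+j}|\nb^if_1|^2|\nb^jf_2|^2\lesssim\ell^{-2}\nrm{f_1}_*^2\nrm{f_2}_*^2\quad(i+j\le m).
\end{equation}
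Moreover,
\begin{equation}\label{BS}
\nrm u_*+\nrm{\nb u}_*\lesssim\nrm u_{L^2}+\nrm\omega_* .
\end{equation}
Indeed, the bound for $\int\sigma_0|\nb u|^2$ is immediate if $d=2$. If $d=3$, we apply to $\zeta u$ the boundedness of the Riesz transforms on $L^2(\bbR^3,|x|^{-1}dx)$ \cite{Stein}. Higher derivatives follow inductively from \eqref{divcurl}, since $|\nb^2\sigma_i|\lesssim\sigma_{i-1}$. Finally, $\int\sigma_0|u|^2\lesssim\nrm u_{H^1}^2$ and $\sigma_i\lesssim\sigma_{i-1}$.

Next, we claim that
\begin{equation}\label{rhostar}
\nrm\rho_*+\nrm{\nb\psi}_*\lesssim1 .
\end{equation}
For $(\rho_a,\psi_a)$ this follows from \eqref{prof1} and $\int|x|^{2-d}\lambda^{4-4r}dx\lesssim1$, which holds because $r<\frac32$. For the remainder we have $e\lesssim\lambda^{2-2r}(|x|/\lambda)^N$. So a shell contributes at most $C\lambda^{6-4r}(|x|/\lambda)^{d-3/2}$ to $\nrm\trho_*^2+\nrm{\nb\tpsi}_*^2$, and these contributions are summable.

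Define $\mathcal Y=1+\nrm u_{L^2}^2+\sum_{i\le m}\eta^i\int\sigma_i|\nb^i\Omega|^2$, with a small constant $\eta>0$. By \eqref{BS} and \eqref{rhostar}, $\nrm u_*+\nrm{\nb u}_*\lesssim\mathcal Y^{1/2}$ and $\mathcal Y(0)\lesssim1$. We show that
\begin{equation}\label{Y}
\frac d{dt}\mathcal Y\lesssim\ell^{-1}\mathcal Y^{3/2}.
\end{equation}
First, $\frac d{dt}\nrm u_{L^2}\lesssim\nrm\rho_{L^2}\lesssim1$. Since $\ell$ decreases and $|w|\lesssim|x|\nrm{\nb u}_{L^\infty}$, we have $\Dt\sigma_i\le C\ell^{-1}\mathcal Y^{1/2}\sigma_i$. The commutators $[\nb^i,w\cdot\nb]\Omega$ and the right-hand side of \eqref{Omega} are products covered by \eqref{star}. This proves \eqref{Y} for $D_u=0$.

For $D_u>0$ we have $\Omega=\omega$. Transport and stretching are treated as before, and the additional terms at level $i$ are
\[
-2D_u\int\sigma_i|\nb^{i+1}\omega|^2+D_u\int\lap\sigma_i|\nb^i\omega|^2+2\int\sigma_i\nb^i\omega\cdot\nb^i\curl(\rho\nb\phi).
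\]
For $i=0$, we use $\lap\sigma_0\le C\sigma_0$ in the sense of distributions and $|\nb\rho|\lesssim\ell^{-1}\lambda^{2-2r}$. For $i\ge1$, we integrate the curl by parts and use \eqref{rhostar}. The last term is then at most $D_u\int\sigma_i|\nb^{i+1}\omega|^2+C\ell^{-1}\mathcal Y$. The middle term is at most $CD_u\int\sigma_{i-1}|\nb^i\omega|^2$, which the dissipation at level $i-1$ absorbs if $\eta$ is small. This proves \eqref{Y}.

As $\int_0^T\ell^{-1}dt\lesssim T^{1-\beta}$, we conclude that $\mathcal Y\lesssim1$ for small $T$. Now \eqref{star} gives the first bound in \eqref{ubound}, and the second follows by integrating $|\nb u|\lesssim\lambda^{-1}$ from $\{|x|=1\}$. The bound on $\nrm{\nb u}_*$ also gives
\begin{equation}\label{wbound}
\br w_{m+1}\lesssim\ell^{-1}|x|,\qquad\nrm{\hat w}_{H^{m+1}(|y|<4)}\lesssim\ell^{r-1}.
\end{equation}

\step{(ii) The Taylor coefficients} The ODE for $P$ differs from $\rd_sP=\mathcal AP$ by three kinds of terms. Those quadratic in $P$ are $O(\ell^{4\delta})$. Those containing $h(\ell^{2-r}\hat\psi)-1$ are $O(\ell^{2-r})$. Those containing Taylor coefficients of $\hat w$, of degree at most $m-1$, are $O(\ell^{r-1})$ by \eqref{wbound}. Since $r-1<2-r$, we obtain \eqref{jets}. In particular, $|\rd_sP|\lesssim\ell^{2\delta}$.

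\step{(iii) The error of the approximation} Let $H'=h$ with $H(0)=0$, and define
\[
F=\Dt\rho_a+\nb\cdot(\rho_a\nb H(\psi_a)),\qquad G=\Dt\psi_a+\rho_a,\qquad\mathfrak f=\br F_m+\mu\br G_{m+1}.
\]
We claim that
\begin{equation}\label{forcing}
\mathfrak f\lesssim\ell^{2\delta-r}|x|^2\mu^2(|x|/\lambda)^{m-3/2}.
\end{equation}
On a shell contained in $\{2\ell<|x|\le1\}$, we have $F=w\cdot\nb\bar\rho+\nb\cdot((h(\bar\psi)-1)\bar\rho\nb\bar\psi)$ and $G=w\cdot\nb\bar\psi$. Thus
\[
\mathfrak f\lesssim(\ell^{-1}+\lambda^{2-2r})|x|^2\mu^2\lesssim\ell^{-1}|x|^2\mu^2 .
\]
The same bound holds on $\{|x|>1\}$, where the cut-off adds only bounded terms. It suffices, because $2\delta<r-1$.

The other shells lie in $\{|y|\le4\}$, and there we use the variable $y$. Let $\hat w^\sharp$ be $\hat w$ minus its Taylor polynomial of degree $m-1$. Then $\br{\hat w^\sharp}_{m+1}\lesssim\ell^{r-1}|y|^{m-1/2}$. This follows from \eqref{wbound}, using $H^{m+1}\subset C^{m-1,1/2}$ for derivatives of order less than $m$, $H^1\subset L^6$ for order $m$, and the $L^2$ bound for order $m+1$. So $\hat w^\sharp$ contributes $O(\ell^{r-1}|y|^{m+1/2})$ to the shell norms of the rescaled $F$ and $G$.

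The rest of these two functions is $O(\ell^{2\delta})$ in $C^{m+1}(|y|\le4)$ by step (ii). Its Taylor polynomial of degree $m$ vanishes, since this is exactly the ODE satisfied by $P$. Its shell norms are therefore $O(\ell^{2\delta}|y|^{m+1})$. Scaling back proves \eqref{forcing}.

Set $\Lambda=\ell^{\delta-r}=\tau^{\beta\delta-1}$. By \eqref{forcing}, $W\mathfrak f\lesssim\ell^{2\delta-r}\lambda^{-\delta}(|x|/\lambda)^{1/4}$. Hence
\begin{equation}\label{Lambda}
\nrm{W\mathfrak f}_{L^2(d\nu)}\lesssim\Lambda,\qquad\text{and also}\qquad\mu\lambda^\delta+\ell^{-1}\lesssim\Lambda,\qquad\tau\Lambda+\int_0^T\Lambda\,dt\lesssim T^{\beta\delta}.
\end{equation}

\step{(iv) The remainder} Let $g=h(\psi)\rho$ and $v=w+\nb H(\psi)$. Since $\br{h(\psi)-1}_{m+1}\lesssim|x|^2\mu\lesssim\lambda^\delta$, the bounds \eqref{close} and \eqref{wbound} give
\begin{equation}\label{coef}
\tfrac14\rho_b\le g\le4\rho_b,\qquad\br{g-\rho_b}_m\lesssim\Lambda|x|^2\mu,\qquad\br{v-\nb\psi_b}_m+\br w_{m+1}\lesssim\Lambda|x| .
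\end{equation}
The remainder solves
\begin{equation}\label{rem}
\rd_t\trho+v\cdot\nb\trho+g\lap\tpsi+\trho\lap\psi_b+\nb\rho_b\cdot\nb\tpsi=-F-\mathcal R,\qquad\Dt\tpsi+\trho=-G,
\end{equation}
where, with $\tilde H=H(\psi)-H(\psi_a)$,
\begin{align*}
\mathcal R={}&\trho\,\lap(H(\psi_a)-\psi_b)+\nb(\rho_a-\rho_b)\cdot\nb\tpsi+\nb\rho_a\cdot\nb(\tilde H-\tpsi)\\
&+\rho\big[(h(\psi)-h(\psi_a))\lap\psi_a+h'(\psi)|\nb\psi|^2-h'(\psi_a)|\nb\psi_a|^2\big].
\end{align*}
This expression contains no derivative of $\trho$ and only one of $\tpsi$. Since $\br{\tilde H-\tpsi}_{m+1}\lesssim|x|^2\mu\br\tpsi_{m+1}$, the rules \eqref{calc} give $\br{\mathcal R}_m\lesssim\mu\lambda^\delta e\lesssim\Lambda e$.

For $|\alpha|\le m$, the pair $(f,\varphi)=(Z^\alpha\trho,Z^\alpha\tpsi)$ satisfies \eqref{rem} with right-hand sides $B_\alpha+F_\alpha$ and $G_\alpha$. Here $-B_\alpha$ is the commutator of $Z^\alpha$ with the background operator
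\[
(\trho,\tpsi)\mapsto\nb\cdot(\trho\nb\psi_b+\rho_b\nb\tpsi),
\]
and $F_\alpha,G_\alpha$ collect everything else. By \eqref{calc} and \eqref{coef},
\begin{equation}\label{small}
\br{F_\alpha}_0+\mu\br{G_\alpha}_1\lesssim\mathfrak f+\Lambda e .
\end{equation}
With $(\rho_Q,\psi_Q)$ in place of $(\rho_b,\psi_b)$, the background operator is invariant under dilations and rotations, so it commutes with $Z^\alpha$ on $\{|x|\le1\}$. Using \eqref{prof2} for $\xi\le1$, and \eqref{prof1} with $\theta\ge\frac12$ for $\xi\ge1$, we get the \emph{pointwise} bound
\begin{equation}\label{B}
|B_\alpha|\lesssim\theta\mu\big(|\trho|_m+\mu|\tpsi|_{m+1}\big).
\end{equation}

Introduce the energy density and its flux,
\[
\mathsf e=\frac12\sum_{|\alpha|\le m}\big(f^2+g|\nb\varphi|^2+\mu^2\varphi^2\big),\qquad
\mathsf j=\sum_{|\alpha|\le m}\Big(\frac v2f^2+gf\nb\varphi+\frac w2\big(g|\nb\varphi|^2+\mu^2\varphi^2\big)\Big).
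\]
Then $\mathsf e\simeq|\trho|_m^2+\mu^2|\tpsi|_{m+1}^2$ pointwise. A direct computation gives
\begin{align*}
\rd_t\mathsf e+\nb\cdot\mathsf j=\sum_{|\alpha|\le m}\Big[&\big(\tfrac12\nb\cdot v-\lap\psi_b\big)f^2+f\nb(g-\rho_b)\cdot\nb\varphi+\tfrac12\Dt g\,|\nb\varphi|^2-g\,\rd_iw_j\,\rd_i\varphi\,\rd_j\varphi\\
&+\mu\,\Dt\mu\,\varphi^2-\mu^2f\varphi+f(B_\alpha+F_\alpha)+g\nb\varphi\cdot\nb G_\alpha+\mu^2\varphi G_\alpha\Big].
\end{align*}
We have $\rd_t\mu=\mu^2$ and
\[
\frac{\Dt g}g=-\nb H(\psi)\cdot\frac{\nb\rho}\rho-\lap H(\psi)-\frac{h'(\psi)}{h(\psi)}\rho .
\]
By \eqref{prof1}, \eqref{close} and \eqref{coef}, each of $|\nb\cdot v|$, $|\Dt g|/g$ and $|\Dt\mu|/\mu$ is therefore at most $C_0\mu+C\Lambda$. With $S=\sum_\alpha(|F_\alpha|+\mu|G_\alpha|_1)$, we obtain
\begin{equation}\label{local}
\rd_t\mathsf e+\nb\cdot\mathsf j\le(C_0\mu+C_1\theta\mu+C\Lambda)\,\mathsf e+C\sqrt{\mathsf e}\,S,\qquad|\mathsf j|\le|x|(C_0\mu+C\Lambda)\,\mathsf e .
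\end{equation}
Here $C_1=C_1(m)$ comes from \eqref{B}.

The damping comes from the inequality
\begin{equation}\label{flux}
\mathsf e+r\tau\frac{\nb|x|}{|x|}\cdot\mathsf j\ge\frac{z_0}4\,\mathsf e .
\end{equation}
For $|x|\ge1$, it follows for small $T$ from the bound on $\mathsf j$ and \eqref{Lambda}. For $|x|\le1$, by \eqref{ansatz} and \eqref{coef}, its left-hand side is at least
\[
\frac12\sum_{|\alpha|\le m}\Big((1-X)f^2-2\sqrt Y\,|f|\sqrt g\,|\nb\varphi|+g|\nb\varphi|^2+\mu^2\varphi^2\Big)-C\tau\Lambda\,\mathsf e .
\]
The quadratic form in $(|f|,\sqrt g|\nb\varphi|)$ has determinant $1-X-Y\ge z_0$ and trace in $(0,2]$. Its eigenvalues are thus at least $z_0/2$, and \eqref{flux} follows for small $T$.

We now fix $m$, and then a constant $K$, so that
\begin{equation}\label{choice}
\tfrac12z_0N\beta\ge C_0,\qquad\tfrac12z_0K\ge C_1(m),
\end{equation}
where $C_0$ is the constant in \eqref{Eineq} below. Let $E=\int W^2\exp(-2K\theta)\,\mathsf e\,d\nu$. Since $0\le\theta\le1$, we have $E\simeq\nrm{We}_{L^2(d\nu)}^2$.

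Multiply \eqref{local} by the weight and integrate. There is no boundary term at the origin, because $m+1>N$. Derivatives of the powers of $\mu$ and of $|x|^{-d}$ contribute at most $(C_0\mu+C\Lambda)\mathsf e$. Since
\[
(\rd_t,\nb)\log\theta=\mu\Big(1,\ r\tau\frac{\nb|x|}{|x|}\Big),
\]
the factor $\theta^{-2N\beta}\exp(-2K\theta)$ contributes $-2(N\beta+K\theta)\mu$ times the left-hand side of \eqref{flux}. We estimate the term with $S$ shell by shell, using \eqref{small} and \eqref{Lambda}. The result is
\begin{equation}\label{Eineq}
\frac{dE}{dt}\le\int\Big(C_0+C_1\theta-\frac{z_0}2(N\beta+K\theta)\Big)\mu\,W^2\exp(-2K\theta)\,\mathsf e\,d\nu+C\Lambda\big(E+\sqrt E\big),
\end{equation}
where only the last constant depends on $K$. The integral is non-positive by \eqref{choice}. Since $E(0)=0$, Gr\"onwall's inequality and \eqref{Lambda} give \eqref{improved}.
\end{proof}

\subsection{Choice of the initial data}

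\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $T$, \eqref{improved} strictly improves the second bound in \eqref{boot}. Moreover, \eqref{close}, \eqref{pointwise} and \eqref{ubound} control $\Gamma+\calE_{10}$ on compact subintervals of $[0,T)$, uniformly in $a$. By Proposition \ref{prop:lwp}, the solution therefore exists and satisfies \eqref{boot} as long as $t<T$ and $|Q_\pm|\le2$. On such intervals it depends continuously on $a$ in every $C^j$, by Lemma \ref{lem:diff} and interpolation with the higher bounds of Proposition \ref{prop:lwp}.

By \eqref{jets},
\[
\rd_sQ_\pm=(\mathcal A+2\beta\delta)Q_\pm+O(\ell^{2\delta}+\ell^{r-1-2\delta}).
\]
For small $T$, it follows that $|Q_-|<1$ throughout, and that $\rd_s|Q_+|^2>0$ whenever $|Q_+|=1$. Suppose that for every $a$ there were a first time $t_a\in[0,T)$ with $|Q_+|=1$. By transversality, $t_a$ would be continuous in $a$. Then $a\mapsto Q_+(t_a)$ would retract the closed unit ball of $\mathcal P_+$ onto its boundary, contradicting Brouwer's theorem. So for some $a$ the bounds \eqref{boot} hold on $[0,T)$. The claims on $\rho$ and $\psi$ follow from \eqref{prof1} and \eqref{close}.

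Finally, let $D_u=0$ and $\nb\phi(0)\ne0$. By \eqref{Omega}, \eqref{pointwise} and \eqref{ubound},
\[
|\Dt\Omega|\lesssim\ell^{-1}|\Omega|+\tau^{-1},
\]
so $\nrm\Omega_{L^\infty}=O(|\log\tau|)$ as $t\to T$. For small $T$, \eqref{ubound} keeps $x_*(t)$ near $0$, so $|\nb\phi(x_*(t))|\gtrsim1$. On the sphere $|x|=\ell$, we have $\nb\psi=-\beta X(1)x/\tau+o(\tau^{\beta-1})$ with $X(1)>0$. Hence $\nrm{\nb\psi\times\nb\phi}_{L^\infty}\simeq\tau^{\beta-1}$, and the same holds for $\omega=\Omega-\nb\psi\times\nb\phi$.
\end{proof}

\section{Growth in the slightly viscous case}\label{sec:visc}

The viscous solution follows the inviscid one while the latter is smooth, as in Constantin's theorem for the Euler equations \cite{Con}. Rescaling shows that the error grows only by a power of $T-t$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $(\rho,\psi,u)$ be the solution from Theorem \ref{thm:main}; constants may now depend on it. Let $(\rho',\psi',u')$ solve \eqref{S} with $\eps>0$ and the same data. By standard parabolic theory it is smooth, with $\rho'\ge0$, as long as its $H^{12}$ norm is bounded. Tildes again denote differences. For a small $\kappa_0\in(0,1)$, assume that on some interval $[0,t_1]\subset[0,T-\eps^{\kappa_0}]$
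\begin{equation}\label{bootB}
\nrm{(\trho,\tpsi,\tilde u)}_{C^9}\le1,\qquad\nrm{(\trho,\tpsi)}_{C^1}\le\eps^{2/3}.
\end{equation}

\step{(i) Rescaling} Let $\tau_i=2^{-i}T$ and $\ell_i=\tau_i^\beta$. On the interval $\tau_{i+1}\le\tau\le\tau_i$, measure time in units of $\tau_i$ and length in units of $\ell_i$. Multiply the density, $\psi$ and the velocity by $\tau_i^2\ell_i^{-2}$, $\tau_i\ell_i^{-2}$ and $\tau_i\ell_i^{-1}$, and denote the results by hats. They solve \eqref{S} on a larger torus, over a time interval of length at most $\frac12$, with
\[
\hat\eps=\eps\ell_i^{r-2}\in[\eps,1],\quad\hat D_u=D_u\ell_i^{r-2}\ge D_u,\quad\hat h=h(\ell_i^{2-r}\,\cdot\,),\quad\hat b=\ell_i^{2-r}b(\ell_i^{2-r}\,\cdot\,),\quad\hat\phi=\phi(\ell_i\,\cdot\,).
\]
So Lemmas \ref{lem:energy} and \ref{lem:diff} apply uniformly in $i$ and $\eps$.

\step{(ii) Bounds on $A_8$} For the rescaled inviscid solution, $A_8\lesssim1$ by \eqref{pointwise}, \eqref{ubound} and $\Gamma\lesssim1$. The rescaling does not increase the $C^j$ norms appearing in $A_8$. By \eqref{bootB}, only $\Gamma$ remains to be bounded for the viscous solution.

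By \eqref{prof2} and \eqref{close}, there is $\xi_0>0$ such that $|\nb\hat\psi|\lesssim|\nb\hat\rho|$ where $|x-x_*|\le\xi_0\ell$. In this region Glaeser's inequality gives
\[
|\nb\hat\psi'|\lesssim|\nb\hat\rho'|+\eps^{2/3}\lesssim\sqrt{\hat\rho'+\hat\eps}.
\]
Elsewhere $\rho\gtrsim1$, so $\rho'\ge\rho/2$, and the same bound follows from $|\nb\hat\psi|\lesssim\sqrt{\hat\rho}$. Hence $A_8\lesssim1$ for both solutions.

\step{(iii) Iteration} By Lemma \ref{lem:energy}, the rescaled $\calE_{12}$ of either solution grows by a bounded factor on each interval. Passing to the next scale costs another bounded factor. The same applies to $\mathcal D$, up to the source term in Lemma \ref{lem:diff}, and $\mathcal D(0)=0$. Thus, for some $L$ independent of $\eps$ and $\kappa_0$,
\[
\nrm{(\rho,\psi,u)}_{H^{12}}+\nrm{(\rho',\psi',u')}_{H^{12}}\lesssim\tau^{-L},\qquad\nrm{(\trho,\tpsi,\tilde u)}_{L^2}\lesssim\eps\tau^{-L}.
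\]
By interpolation, the difference is $O(\eps^{1/12}\tau^{-L})$ in $H^{11}\subset C^9$ and $O(\eps^{3/4}\tau^{-L})$ in $H^3\subset C^1$. If $L\kappa_0<\frac1{12}$ and $\eps$ is small, this strictly improves \eqref{bootB}.

So the viscous solution is smooth and satisfies \eqref{bootB} up to $t_\eps=T-\eps^{\kappa_0}$. In particular $|\psi'|<\psi_*$, so it solves \eqref{KSF}. Since $\nrm{\rho'(t_\eps)}_{L^\infty}\simeq\eps^{-2\kappa_0(1-\beta)}$, we may take $\kappa=\kappa_0(1-\beta)$.
\end{proof}

\section{Blow-up with dissipation only on $\rho$}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $D=D_\rho$. In this proof $\xi=|x|/\sqrt{D(T-t)}$, and a prime denotes $d/d\xi$. We look for
\[
\rho=\frac{U(\xi)}{T-t},\qquad c=1-DV(\xi),\qquad\text{and set}\quad M=\xi^{2-d}\int_0^\xi U(\sigma)\sigma^{d-1}d\sigma,\quad J=Ue^V .
\]
After one integration of the equation for $\rho$, the system \eqref{KS} becomes
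\begin{equation}\label{UV}
\xi V'=2UV(1-DV),\qquad U'+UV'=\tfrac12M',\qquad M'=\xi U-(d-2)M/\xi .
\end{equation}
In particular $J'=\frac12e^VM'$. We also consider \eqref{UV} for $D=0$.

\step{(i) Solutions regular at the origin} Fix an even integer $n\ge2$. For $a\ge0$ we seek the solution with $U(0)=n/2$ and $V/\xi^n\to a$ as $\xi\to0$. In the variable $s=\xi^2$, put $J=\frac n2+sJ_1$ and $V=sV_1$. Then $M/s=\int_0^1U(s\sigma^2)\sigma^{d-1}d\sigma$, and \eqref{UV} reads
\[
J_1(s)=\frac14\int_0^1\Big[e^V\Big(U-(d-2)\frac Ms\Big)\Big](s\sigma)\,d\sigma,\qquad
V_1(s)=as^{\frac n2-1}\exp\int_0^s\Big(U(1-DV)-\frac n2\Big)\frac{d\sigma}\sigma .
\]
On a bounded set of holomorphic functions $(J_1,V_1)$ on $|s|<s_0$, the right-hand sides have Lipschitz constant $O(s_0)$. The contraction principle gives a solution which is analytic in $\xi^2$ and continuous in $(a,D)$.

This solution extends as long as $U>0$. Indeed, $V$ is then nondecreasing with $DV<1$, while $U\le\frac12(n+M)$ and $M'\le\xi U$. At a first zero of $U$ we have $U'=-(d-2)M/(2\xi)<0$; this is where $d\ge3$ is used. Hence the set of $(a,D)$ for which $U$ has a zero is open.

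\step{(ii) A solution with a zero} Let $D=0$. As long as $\xi\le\frac12$, $V\le1$ and $U>0$, we have $|M'|\le\xi\sup U$, where suprema are over $[0,\xi]$. So
\[
|J-\tfrac n2|\le\tfrac e4\xi^2\sup J\le\tfrac15\sup J .
\]
This gives $U\ge n/8$ and $|2U-n|\lesssim n(\xi^2+V)$. Also $\xi V'\ge nV/4$, whence $\int V\,d\xi/\xi\le4/n$. Integrating the first equation of \eqref{UV}, we find $V\ge c_na\xi^n$ in this range.

The set of $a$ for which $V<1$ on $[0,\frac12]$ is therefore bounded. It is also open and contains $0$. At its supremum, $V(\frac12)=1$. For this $a$ and $\frac12\le\xi\le1$, as long as $U>0$, we have $V\ge1$ and $M\ge c_dn$. Thus, for large $n$,
\[
U'\le\tfrac12U-2U^2-\tfrac12c_dn\le-U^2-\tfrac14c_dn .
\]
Whatever the value of $U(\frac12)$, this forces a zero within distance $\pi/\sqrt{c_dn}$. We fix $n$ so that this distance is less than $\frac12$. By step (i), for every small $D>0$ the set $I_1$ of $a\ge0$ for which $U$ has a zero is open and non-empty. Fix such a $D$.

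\step{(iii) A bounded positive solution} Let $I_2$ be the set of $a\ge0$ for which there is $\xi_1$ with
\[
\xi_1^2>5(d-2)e^{1/D},\qquad U>0\text{ on }[0,\xi_1],\qquad M(\xi_1)<5J(\xi_1).
\]
This set is open. It contains $0$, since then $V=0$ and $M=2J-n$.

If $a\in I_2$, then for $\xi\ge\xi_1$ the inequality $M<5J$ implies $M'>0$, and hence $(5J-M)'=(\frac52e^V-1)M'>0$. So the inequality persists, $U$ stays positive, and $I_1\cap I_2=\emptyset$. Since $[0,\infty)$ is connected, there is $a\notin I_1\cup I_2$. For this $a$, we have $U>0$ everywhere and
\[
M=2U-n+2\int_0^\xi Je^{-V}V'\le4\sup_{[0,\xi]}J .
\]
If $J$ were unbounded, it would equal its running supremum at arbitrarily large $\xi$, and $a$ would belong to $I_2$. So $J$ and $M$ are bounded.

\step{(iv) Decay} In the variable $s$, we have $4\rd_sJ=J-(d-2)e^VM/s$. Since $J$ is bounded,
\[
J(s)=\frac{d-2}4\int_0^\infty e^{-\sigma/4}\Big(\frac{e^VM}s\Big)(s+\sigma)\,d\sigma .
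\]
Consequently, for $s\ge1$, bounds on $(s\rd_s)^i(V,M)$ for $i\le j$ imply bounds on $(s\rd_s)^i(sU)$ for $i\le j$. The equations $s\rd_sV=UV(1-DV)$ and $2s\rd_sM=sU-(d-2)M$ then give the case $j+1$ for $(V,M)$.

By induction, $\rd_s^jU$ and $s\,\rd_s^{j+1}V$ are $O(s^{-1-j})$ for all $j$, which yields the stated decay. Finally, $\xi(\log(1-DV))'=-2DUV=O(\xi^{-2})$, so $c$ is bounded away from zero. Since $\rho(t,0)=n/(2(T-t))$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCSV} J. Chen, G. Cialdea, S. Shkoller, and V. Vicol, \emph{Vorticity blowup in 2D compressible Euler equations}, arXiv:2407.06455.

\bibitem{CSV} J. Chen, S. Shkoller, and V. Vicol, \emph{Smooth and stable Euler implosions}, arXiv:2605.00808.

\bibitem{Con} P. Constantin, \emph{Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations}, Comm. Math. Phys. \textbf{104} (1986), 311--326.

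\bibitem{JK} I.-J. Jeong and K. Kang, \emph{Well-posedness and singularity formation for inviscid Keller--Segel--fluid system of consumption type}, Comm. Math. Phys. \textbf{390} (2022), 1175--1217.

\bibitem{Kid} R. E. Kidder, \emph{Theory of homogeneous isentropic compression and its application to laser fusion}, Nucl. Fusion \textbf{14} (1974), 53--60.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel, \emph{On the implosion of a compressible fluid I, II}, Ann. of Math. (2) \textbf{196} (2022), 567--778 and 779--889.

\bibitem{Na} J. Na, \emph{Finite-time blow-up to hyperbolic Keller--Segel system of consumption type with logarithmic sensitivity}, arXiv:2212.03758.

\bibitem{RZ} M. Rascle and C. Ziti, \emph{Finite time blow-up in some models of chemotaxis}, J. Math. Biol. \textbf{33} (1995), 388--414.

\bibitem{SWY1} F. Shi, W. Wang, and G. Yang, \emph{Global regularity for the chemotaxis--Stokes system with signal consumption in $\bbR^3$}, arXiv:2609.35204.

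\bibitem{SWY2} F. Shi, W. Wang, and G. Yang, \emph{Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension}, arXiv:2612.03707.

\bibitem{Stein} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler, and R. E. Goldstein, \emph{Bacterial swimming and oxygen transport near contact lines}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 2277--2282.

\bibitem{WW} Y. Wang and M. Winkler, \emph{Finite-time blow-up in a repulsive chemotaxis-consumption system}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{153} (2023), 1150--1166.

\bibitem{Win} M. Winkler, \emph{Global large-data solutions in a chemotaxis-(Navier--)Stokes system modeling cellular swimming in fluid drops}, Comm. Partial Differential Equations \textbf{37} (2012), 319--351.

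\end{thebibliography}

\end{document}
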